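\documentclass[amsmath,amssymb,nofootinbib]{revtex4}
\def\dd{\textrm{d}}
\def\g{\gamma}
\def\om{\omega}
\def\abar{\bar{\alpha}}
\def\xb{\bar{\xi}}
\def\K{\textbf{K}}
\def\cS{{\cal S}}
\def\cB{{\cal B}}
\def\cD{{\cal D}}
\def\cK{{\cal K}}

\begin{document}

\title{A M\"obius covariant kinematical constraint for the Balitsky-Kovchegov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beyond leading logarithmic (LL) accuracy, the BK equation receives collinear and anti-collinear double logarithmic corrections. The existing resummations of those corrections break the M\"obius symmetry of the LL equation, whereas the conformal dipole scheme keeps the symmetry but does not resum them. It is shown here that no choice of rapidity shifts or of splitting kernel avoids that conflict, as long as a dipole carries a single rapidity. The conflict is then resolved by giving each leg of the dipole its own cut-off in $k^+$, and by ordering emissions according to the formation time of the Fock state. The resulting nonlinear equation is exactly M\"obius covariant, conserves probability exactly and needs no ultraviolet regulator. Explicit bounds on its characteristic function show that it resums both towers of double logarithms. It is matched in closed form to the complete next-to-leading kernel at large $N_c$. Apart from the running coupling and DGLAP terms, the remainder is M\"obius covariant and bounded uniformly over all configurations, separately for each nonlinear operator.
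\end{abstract}

\maketitle

\section{Introduction}

The energy dependence of dipole scattering on a dense target is governed at large $N_c$ by the Balitsky-Kovchegov (BK) equation \cite{Bal,Kov}. At leading logarithmic (LL) accuracy, that equation describes a probability conserving dipole cascade \cite{Mue}, and it is invariant under M\"obius transformations of the transverse plane. Its next-to-leading logarithmic (NLL) correction \cite{BC08} contains a double transverse logarithm, which breaks that symmetry and makes the evolution unstable \cite{LM}. In the linear regime, such terms are resummed by a kinematical constraint, which orders successive gluons in both $k^+$ and $k^-$ \cite{AGS,KMS,Salam}.

Following earlier work by Motyka and Sta\'sto \cite{MS}, Beuf \cite{Beuf14} included the constraint in the BK equation, as a shift of the rapidity of the daughter dipoles. That construction has three limitations. The version which conserves probability exactly depends on an ultraviolet (UV) cut-off, and the UV finite version conserves it only up to NLL terms. The double logarithm remains in the subtracted NLL kernel, where it is compensated by other operators, as was checked after linearization. Finally, the M\"obius symmetry is lost, and the conformal scheme was explicitly set aside.

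Several other formulations have appeared since. There is a local resummed kernel \cite{IMMST}, a Langevin version \cite{HI}, and a non-local equation in target rapidity \cite{DIMST}, which treats both collinear limits and is matched to NLL accuracy. More recently, the target rapidity has been introduced through a change of factorization scheme \cite{BCM,BCKM,ABP,KP}. This cancels the collinear double logarithm at fixed order, but leaves the anti-collinear one \cite{BCKM}. None of those equations is M\"obius covariant, and the tension between time ordering and conformal symmetry was pointed out in ref.~\cite{HIMT}. Conversely, the conformal dipole of Balitsky and Chirilli \cite{BC09} restores the symmetry at NLL accuracy, with unresummed double logarithms in both limits.

The main result of the present paper is an equation which has the symmetry and performs the resummation. Each leg $i$ of a dipole is labelled by $p_i=(k_i^+,\mathbf{x}_i)$, where $k_i^+$ is a factorization scale attached to that leg. The equation reads
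\begin{equation}
\left(k_0^+\frac{\partial}{\partial k_0^+}+k_1^+\frac{\partial}{\partial k_1^+}\right)\cS(p_0,p_1)
=\abar\int\frac{\dd^2\mathbf{x}_2}{2\pi}\,\frac{x_{01}^2}{x_{02}^2\,x_{21}^2}\,
\Big[\cS(p_0,p_2)\,\cS(p_2,p_1)-\cS(p_0,p_1)\Big],
\label{main}
\end{equation}
where $\abar=\alpha_sN_c/\pi$, $x_{ij}=|\mathbf{x}_i-\mathbf{x}_j|$, and $k_2^+$ is given by
\begin{equation}
\frac{x_{01}^2}{k_2^+}=\frac{x_{21}^2}{k_0^+}+\frac{x_{02}^2}{k_1^+}\,.
\label{k2}
\end{equation}
The following properties are derived, at large $N_c$ and fixed coupling.
\begin{itemize}
\item The equation is exactly M\"obius covariant. It is UV finite, and it follows without truncation from a probability conserving cascade.
\item Its characteristic function has the exact symmetry $\g\leftrightarrow 1+\om-\g$, and poles of unit residue at $\g=0$ and $\g=1+\om$.
\item Its extension to NLL accuracy is the equation \eqref{NLLnew}. There, the non-conformal double logarithm is replaced by an invariant function bounded by $\log^2 2$, and the new two-gluon kernels have an absolute integral of at most $\pi^2/4$ each.
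\end{itemize}

Several ingredients are borrowed. The mixed-space formation time is from refs.~\cite{Beuf11,Beuf14}. The description of partons by null vectors underlies the spacelike-timelike correspondence \cite{Hatta,CH,Mue18}, and ref.~\cite{CH} relates the conformal scheme to a Lorentz invariant ordering variable. Generating each emission in the rest frame of its parent is the idea of the Lund dipole cascade \cite{GP}, and the momenta of both legs are tracked in the Monte Carlo of ref.~\cite{AGL}. The NLL matching uses the method of composite dipoles \cite{BC09,BCM}. What is new is the closed equation \eqref{main}, together with the properties listed above.

Notations are fixed in the section \ref{sec:prelim}, and the section \ref{sec:nogo} shows why one rapidity is not enough. The cascade is constructed in the section \ref{sec:kc}. The sections \ref{sec:Mellin} and \ref{sec:NLL}, which can be read in either order, contain the Mellin space analysis and the NLL matching. Open points are listed in the section \ref{sec:concl}, and one integral is calculated in the appendix.

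\section{Preliminaries\label{sec:prelim}}

\subsection{The BK equation at NLL accuracy}

Let $S_{01}(Y)$ be the dipole S-matrix with a uniform cut-off $k^+<k^+_{\min}e^{Y}$, where $k^+_{\min}$ is a scale set by the target. The following notations are used:
\begin{equation}
\int_l\equiv\int\frac{\dd^2\mathbf{x}_l}{2\pi},\quad
\K_{ijl}=\frac{x_{ij}^2}{x_{il}^2\,x_{lj}^2},\quad
B_{ilj}=S_{il}S_{lj}-S_{ij},\quad
L_0=\log\frac{x_{02}^2}{x_{01}^2},\quad L_1=\log\frac{x_{21}^2}{x_{01}^2}.
\end{equation}
At large $N_c$ and without quarks, the result of ref.~\cite{BC08} is (see also eq.~(2.14) of ref.~\cite{DIMST})
\begin{equation}
\partial_YS_{01}=\abar\int_2\K_{012}\Big[1+\abar\,\big(C_{012}-\tfrac12L_0L_1\big)\Big]B_{021}
+\abar^2\int_2\int_3\K_{012}\K_{213}\,\big(H+\tilde H\big)\,S_{02}B_{231}.
\label{NLL}
\end{equation}
With the cross-ratios $U=x_{02}^2x_{31}^2/(x_{03}^2x_{21}^2)$ and $V=x_{01}^2x_{23}^2/(x_{03}^2x_{21}^2)$, one has
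\begin{eqnarray}
H&=&\frac{U+V-1}{2(U-1)}\,\log U,\qquad
\tilde H=\frac{U}{2V}\left[\frac{U+1-4V}{U-1}\,\log U-2\right],\\
C_{012}&=&\frac{11}{12}\left[\log(x_{01}^2\mu^2)-\frac{x_{02}^2-x_{21}^2}{x_{01}^2}\log\frac{x_{02}^2}{x_{21}^2}\right]+\frac{67}{36}-\frac{\pi^2}{12}.
\end{eqnarray}
The logarithms in $C_{012}$ are due to the running of the coupling, and $\tilde H$ generates the single DGLAP logarithms. In planar ${\cal N}=4$ super Yang-Mills theory, the same equation holds with $C_{012}=-\pi^2/12$ and $\tilde H=0$ \cite{BC09}.

The LL characteristic function is $\chi_0(\g)=2\Psi(1)-\Psi(\g)-\Psi(1-\g)$. As in ref.~\cite{Beuf14}, the regime of large daughter dipoles is called collinear, and that of one small daughter anti-collinear.

\subsection{M\"obius transformations in mixed space}

Write $\mathbf{x}_i$ as a complex number $x_i$, and identify $p_i$ with the Hermitian matrix
\begin{equation}
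p_i=k_i^+\begin{pmatrix}|x_i|^2&x_i\\ x_i^*&1\end{pmatrix}.
\end{equation}
Hermitian matrices form a Minkowski space with $p^2=\det p$, in which $p_i$ is a future null vector. It is an auxiliary vector, and not the momentum of the parton. One has
\begin{equation}
s_{ij}\equiv(p_i+p_j)^2=2\,p_i\cdot p_j=k_i^+k_j^+\,x_{ij}^2,\qquad k_i^+=n\cdot p_i,
\end{equation}
with a fixed null vector $n$. The Lorentz transformations $p\mapsto gpg^\dagger$, with $g\in SL(2,\mathbb{C})$, act as
\begin{equation}
x\mapsto f(x)=\frac{ax+b}{cx+d},\qquad k^+\mapsto\frac{k^+}{|f'(x)|}.
\label{action}
\end{equation}
This is the physical action of the M\"obius group, since on the plane $x^+=0$ these conformal transformations rescale $x^-$ by $|f'(x)|$. The $s_{ij}$ are invariant. A uniform cut-off in $k^+$ is not, which is the origin of the term $L_0L_1$ in the equation \eqref{NLL} \cite{BC09}.

\section{Evolution equations with a single rapidity\label{sec:nogo}}

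Away from the initial condition, the resummed equations of refs.~\cite{Beuf14,IMMST,DIMST} are of the form
\begin{equation}
\partial_YS_{01}(Y)=\abar\int_2\K_{012}\,F_{012}\,\Big[S_{02}(Y-\Delta_{012})\,S_{21}(Y-\Delta'_{012})-S_{01}(Y)\Big],
\label{class}
\end{equation}
where $F$, $\Delta$ and $\Delta'$ are functions of the three positions. The real and virtual UV divergences cancel because $\Delta\to0$ for $\mathbf{x}_2\to\mathbf{x}_1$, and $\Delta'\to0$ for $\mathbf{x}_2\to\mathbf{x}_0$.

Let the M\"obius group act by $(x_0,x_1,Y)\mapsto(f(x_0),f(x_1),Y+c_f(x_0,x_1))$, with any continuous $c_f$ symmetric in the two legs. Suppose that this action preserves the splitting rate and the rule giving the rapidities of the daughters. Then \emph{the equation \eqref{class} is the LL BK equation, up to a redefinition of $Y$ and a constant factor in $\abar$.}

To see this, take a transformation $h$ which fixes $x_0$ and $x_1$, and a transformation $\sigma$ which exchanges them. Then $\sigma h\sigma^{-1}=h^{-1}$, as is clear when the two points are $0$ and $\infty$. The group law gives
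\begin{equation}
c_h(x_0,x_1)=c_{\sigma h\sigma^{-1}}(x_1,x_0)=-c_h(x_1,x_0),
\end{equation}
so that $c_h(x_0,x_1)=0$ by symmetry. The shift $\phi_{01}$ acquired by $Y$ when a reference pair of points is mapped to $(x_0,x_1)$ is therefore independent of the map. It is continuous, and $y=Y-\phi_{01}$ is invariant.

In the variable $y$, the shifts become $\Delta-\phi_{01}+\phi_{02}$ and $\Delta'-\phi_{01}+\phi_{21}$. Like $F$, they must be invariant functions of three points. Any three distinct points can be mapped to any other three, so that these functions are constant. The UV limits then force both shifts to vanish, which proves the statement.

Hence, a covariant resummation by one-to-two splittings requires dipoles to carry more information than one rapidity.

\section{Kinematical constraint with one cut-off per leg\label{sec:kc}}

\subsection{Phase space for real emission}

In a photon of momentum $q^+$, the $q\bar q$ and $q\bar qg$ Fock states have the formation times $2q^+X_2^2$ and $2q^+X_3^2$ \cite{Beuf11,Beuf14}. In the present notations,
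\begin{equation}
X_2^2=\frac{s_{01}}{(q^+)^2},\qquad X_3^2=\frac{s_{01}+s_{02}+s_{21}}{(q^+)^2}.
\label{X}
\end{equation}
It was shown in ref.~\cite{Beuf14} that a soft gluon factorizes from the photon wave-function only if $X_3\simeq X_2$. That condition was then approximated in the regime of large daughters. Here it is kept in full, by allowing emissions with
\begin{equation}
s_{02}+s_{21}<s_{01}.
\label{constraint}
\end{equation}
The boundary of that region is the equation \eqref{k2}. From now on, $p_2$ denotes the point of the boundary with position $\mathbf{x}_2$, so that the allowed gluons are $e^{-t}p_2$ with $t>0$.

Define for any dipole $q^+=k_0^++k_1^+$, $z=k_0^+/q^+$ and $k_f^+=z(1-z)q^+$. For a distant gluon, the equation \eqref{k2} gives $k_2^+x_{02}^2\simeq k_f^+x_{01}^2$, which is the constraint of ref.~\cite{Beuf14}. For $\mathbf{x}_2\to\mathbf{x}_i$ it gives $k_2^+\to k_i^+$, which is the $k^+$ ordering with respect to the nearby leg. In contrast with ref.~\cite{Beuf14}, a gluon close to the harder leg can thus be harder than the other leg.

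Let $\xi=s_{21}/s_{01}$ and $\xb=s_{02}/s_{01}=1-\xi$. Let $w=(x_2-x_0)/(x_2-x_1)$ and $\varphi=\arg w$. Then $\K_{012}\,\dd^2\mathbf{x}_2=\dd^2w/|w|^2$ and $|w|^2=k_1^+\xb/(k_0^+\xi)$, so that
\begin{equation}
\dd\mu\equiv\K_{012}\,\frac{\dd^2\mathbf{x}_2}{2\pi}=\frac{\dd\xi\,\dd\varphi}{4\pi\,\xi\,\xb}=\frac{\dd\theta\,\dd\varphi}{2\pi\sin\theta},\qquad \xb=\sin^2\frac{\theta}{2}.
\label{measure}
\end{equation}
In the rest frame of $p_0+p_1$, the vectors $p_0$, $p_1$ and $p_2$ have equal energies, and $(\theta,\varphi)$ are the polar angles of $p_2$ with respect to $p_0$. Multiplying $x_{01}^2=x_{21}^2+x_{02}^2-2x_{02}x_{21}\cos\varphi$ by $k_2^+/x_{01}^2$, one also finds
\begin{equation}
k_2^+=\xi\,k_0^++\xb\,k_1^+-2\sqrt{\xi\,\xb\,k_0^+k_1^+}\,\cos\varphi.
\label{k2phi}
\end{equation}

\subsection{Virtual corrections and probability conservation}

The cascade is defined by lowering both cut-offs together. After an interval $t$, a dipole which has not split is $(e^{-t}p_0,e^{-t}p_1)$. With the probability $\abar\,\dd t\,\dd\mu$, it is replaced by $(e^{-t}p_0,e^{-t}p_2)$ and $(e^{-t}p_2,e^{-t}p_1)$, which then evolve independently. Collinear splittings are regulated by the invariant condition $\epsilon<\xi<1-\epsilon$. The total rate is then $\abar M$, with $M=\log[(1-\epsilon)/\epsilon]$, and it is the same for all dipoles.

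The target, with transverse scale $Q_0$, stops the evolution when the phase space in either $k^+$ or $k^-$ is exhausted, as in ref.~\cite{DIMST}. For definiteness, take the available interval to be
\begin{equation}
T=\log\left[\frac{k_f^+}{k^+_{\min}}\,\min\left(1,\frac{x_{01}^2Q_0^2}{4}\right)\right],
\end{equation}
and let $\cS$ be a given function $\cS^{(0)}$ with values in $[0,1]$ for $T\le0$. For $T>0$, conditioning on the first splitting gives
\begin{eqnarray}
\cS(p_0,p_1)&=&e^{-\abar MT}\,\cS^{(0)}(e^{-T}p_0,e^{-T}p_1)\nonumber\\
&&+\,\abar\int_0^T\!\dd t\;e^{-\abar Mt}\int_\epsilon\dd\mu\;\cS(e^{-t}p_0,e^{-t}p_2)\,\cS(e^{-t}p_2,e^{-t}p_1).
\label{integral}
\end{eqnarray}
The weights on the right hand side are positive and add up to one, so that probability is exactly conserved.

The equation \eqref{integral} has a unique solution. Indeed, each daughter has an invariant $s_{ij}\le(1-\epsilon)s_{01}$, whereas $T>0$ implies
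\begin{equation}
s_{01}=k_f^+q^+x_{01}^2\ge4(k_f^+)^2x_{01}^2>16\,(k^+_{\min})^2/Q_0^2.
\end{equation}
The recursion thus ends after finitely many generations, and by induction $0\le\cS\le1$.

Let $\cD=k_0^+\partial/\partial k_0^++k_1^+\partial/\partial k_1^+$, so that $\cD T=1$. After the change of variable $t\to T-t$, $\cD$ acts in the equation \eqref{integral} only on the factor $e^{-\abar MT}$ and on the upper limit. Therefore
\begin{equation}
\cD\,\cS_{01}=\abar\int_\epsilon\dd\mu\;\cB_{021},\qquad \cS_{ij}\equiv\cS(p_i,p_j),\qquad \cB_{ilj}\equiv\cS_{il}\cS_{lj}-\cS_{ij},
\end{equation}
and no term of order $\abar^2$ has been dropped.

The regulator can be removed from that integral for the same reason as in the LL equation. For $\mathbf{x}_2\to\mathbf{x}_0$ one has $p_2=p_0+{\cal O}(x_{02})$. Hence $\cB_{021}$ vanishes as a power of $x_{02}$, for any $\cS$ which is H\"older continuous and equal to $1$ at zero dipole size. The same holds at $\mathbf{x}_1$, and the kernel is integrable at infinity. This gives the equation \eqref{main}.

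Finally, $\cD$, $\dd\mu$ and the relation $s_{02}+s_{21}=s_{01}$ are all invariant under the transformations \eqref{action}. These transformations therefore map solutions of the equation \eqref{main} to solutions, and the symmetry is broken only by the target.

\section{Mellin space analysis\label{sec:Mellin}}

\subsection{The characteristic function}

In the dilute regime, $N=1-\cS$ obeys $\cD N=\abar\,\cK N$, with
\begin{equation}
(\cK N)_{01}=\int\dd\mu\,\big[N_{02}+N_{21}-N_{01}\big].
\end{equation}
The operator $\cK$ preserves the set of functions $x_{01}^{2\g}(q^+)^\om f(z)$. Functions independent of the $k_i^+$ do not feel the constraint, so that all the LL eigenfunctions and eigenvalues are recovered at $\om=0$.

For general $\om$, $\cK$ is an integral operator in $z$, and the characteristic function is defined as a growth rate. With the regulator $\epsilon$ in place, let
\begin{equation}
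A=s_{01}^\g\left(\frac{q^+}{2}\right)^{\om-2\g},\quad
Z(t)=\int_0^1\dd z\;\frac{e^{t\cK}A}{A},\quad
\chi(\g,\om)=\limsup_{\epsilon\to0}\;\limsup_{t\to\infty}\frac{\log Z(t)}{t}.
\label{defchi}
\end{equation}
The response $(\cD-\abar\cK)^{-1}A$ to the source $A$, divided by $A$ and averaged over $z$, is $\int_0^\infty\dd t\,e^{-\om t}Z(\abar t)$. Its convergence is thus limited by the condition $\om=\abar\,\chi(\g,\om)$.

The result of this section is the following. For $0\le\om<1$ and $0<\g<1+\om$, let $\g_*=\min(\g,1+\om-\g)$. Then
\begin{eqnarray}
&&\chi(\g,\om)=\chi(1+\om-\g,\om),\label{reflection}\\
&&\min\big\{J(\g_*),\Lambda(\g_*,\om)\big\}\le\chi(\g,\om)\le\max\big\{J(\g_*),\Lambda(\g_*,\om)\big\},\label{bounds}
\end{eqnarray}
where
\begin{equation}
J(\g)=\Psi(1)-\Psi(\g),\qquad
\Lambda(\g,\om)=\chi_0(\g)-\frac{\om}{2\g}\,\big[\Psi(1)-\Psi(1-\g)\big].
\end{equation}
The derivation applies equally with lower limits in the definition \eqref{defchi}.

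\subsection{Reflection symmetry}

One has $\cK=R-M$, where the real emission operator $R$ preserves positivity. Hence $e^{t\cK}=e^{-tM}\sum_jt^jR^j/j!$ is the integral over dipoles $(p_0',p_1')$ with a positive and Lorentz covariant measure $\nu_t$.

Introduce the unit vector $u=(p_0+p_1)/\sqrt{s_{01}}$, so that $A\propto s_{01}^{\om/2}(n\cdot u)^{\om-2\g}$. In the rest frame of $u$, $1-2z$ is the cosine of the angle between $n$ and $p_0$. By covariance, the average over $z$ is then an average over the direction of $n$, with the parent dipole fixed. Moreover $n\cdot u'/n\cdot u=\cosh d-\sinh d\,\cos\vartheta$, where $\cosh d=u\cdot u'$ and $\vartheta$ is the angle between $n$ and $u'$. Averaging over $\cos\vartheta$ gives
\begin{equation}
Z(t)=\int\dd\nu_t\,\left(\frac{s_{01}'}{s_{01}}\right)^{\om/2}\frac{\sinh\kappa d}{\kappa\,\sinh d},\qquad\kappa=1+\om-2\g.
\end{equation}
This is even in $\kappa$, which proves the relation \eqref{reflection}.

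\subsection{Upper and lower bounds}

Thanks to that symmetry, one can assume $\g=\g_*<1$. The method is the Collatz-Wielandt comparison for positive operators. Three test functions are needed.

First, $s_{01}^\g$ is an exact eigenfunction, with the eigenvalue
\begin{equation}
J_\epsilon=\int_\epsilon\dd\mu\,\big[\xi^\g+\xb^\g-1\big]\;\xrightarrow[\epsilon\to0]{}\;\int_0^1\frac{\dd\xi}{\xi}\,\big[\xi^\g+\xb^\g-1\big]=J(\g).
\end{equation}

Second, $s_{01}^\g\,q^+$ is an eigenfunction with the same eigenvalue. Indeed, by the equation \eqref{k2phi}, the azimuthal average of $k_2^+$ is $\xi k_0^++\xb k_1^+$. The coefficient of $s_{01}^\g k_0^+$ in the integrand is then $\xb^\g(1+\xi)+\xi^{\g+1}-1$. Its part symmetric under $\xi\leftrightarrow\xb$ is $\xi^\g+\xb^\g-1$, and the same holds for the coefficient of $s_{01}^\g k_1^+$.

Third, $\cK\,x_{01}^{2\g}\le\chi_0(\g)\,x_{01}^{2\g}$, with equality at $\epsilon=0$. Indeed, the integrand divided by $x_{01}^{2\g}$ is $(1+|w|^{2\g})\,|1-w|^{-2\g}-1$. The azimuthal average of $\log|1-w|$ is $\log\max(1,|w|)$, so that by Jensen's inequality the averaged integrand is positive. The regulator restricts only $|w|$, and therefore lowers the integral.

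For positive numbers, $r_1^\lambda r_2^{1-\lambda}\le\lambda r_1+(1-\lambda)r_2$ if $0\le\lambda\le1$, and the inequality is reversed for other real $\lambda$. Applying this to the ratios between daughter and parent amplitudes, one gets for positive functions $N_1$ and $N_2$
\begin{equation}
\frac{\cK\,(N_1^\lambda N_2^{1-\lambda})}{N_1^\lambda N_2^{1-\lambda}}\le\lambda\,\frac{\cK N_1}{N_1}+(1-\lambda)\,\frac{\cK N_2}{N_2}\qquad\textrm{for }0\le\lambda\le1,
\end{equation}
and the reversed inequality otherwise. The function $A$ is of that form, with $N_1=s_{01}^\g q^+/2$, $N_2=s_{01}^\g$ and $\lambda=\om-2\g<1$. So is
\begin{equation}
G=x_{01}^{2\g}\,(k_0^+k_1^+)^{\om/2}=\big[4z(1-z)\big]^{\om/2-\g}A,
\end{equation}
with $N_1=s_{01}^\g$, $N_2=x_{01}^{2\g}$ and $\lambda=\om/2\g$. Let $\Lambda_\epsilon=(\om/2\g)J_\epsilon+(1-\om/2\g)\chi_0$, which tends to $\Lambda$ for $\epsilon\to0$. One obtains
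\begin{eqnarray}
\om\le2\g:&&\quad\cK A\ge J_\epsilon A,\qquad\cK G\le\Lambda_\epsilon G,\qquad A\le G,\nonumber\\
\om\ge2\g:&&\quad\cK A\le J_\epsilon A,\qquad\cK G\ge\Lambda_\epsilon G,\qquad A\ge G.
\end{eqnarray}
For small $\epsilon$, both $J_\epsilon+M$ and $\Lambda_\epsilon+M$ are positive, so that these inequalities can be iterated in the series for $e^{t\cK}$. In both cases, $e^{t\cK}A/A$ lies between $e^{tJ_\epsilon}$ and $e^{t\Lambda_\epsilon}G/A$. The integral of $G/A$ over $z$ is finite and positive, since $\g-\om/2<1$. This proves the bounds \eqref{bounds}.

\subsection{The collinear and anti-collinear limits}

The two bounds coincide for $\g_*=\om/2$, where $\chi=\Psi(1)-\Psi(\om/2)$ exactly. For small $\g_*$, they give
\begin{equation}
\chi(\g,\om)=\frac{1}{\g_*}+{\cal O}(\g_*+\om).
\end{equation}
The condition $\om=\abar\chi$ becomes $\om\g_*=\abar\,[1+{\cal O}(\g_*^2+\g_*\om)]$. In the anti-collinear regime this is $\g\simeq\abar/\om$, and in the collinear regime $1-\g+\om\simeq\abar/\om$. These are the two double logarithmic limits required by the DGLAP evolution \cite{Salam,Beuf14}. In particular, for $1-\g$ and $\om$ of order $\sqrt{\abar}$,
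\begin{equation}
\om=\frac12\left[\sqrt{(1-\g)^2+4\abar}-(1-\g)\right]+{\cal O}(\abar^{3/2}),
\end{equation}
which sums the leading poles $\abar^{j+1}/(1-\g)^{2j+1}$ to all orders.

The collinear pole can also be checked at $\epsilon=0$, without any average over $z$. Take $N=x_{01}^{2\g}(k_f^+)^\om=x_{01}^{2(\g-\om)}\tau_{01}^\om$, where $\tau_{01}=k_f^+x_{01}^2$. From the equation \eqref{k2},
\begin{equation}
\frac{\tau_{01}}{\tau_{02}}=z+(1-z)\,r,\qquad r=\frac{x_{01}^2+x_{21}^2}{x_{02}^2}\ge\frac12,
\end{equation}
so that $|(\tau_{02}/\tau_{01})^\om-1|\le2\om\,|\log r|$. One has $\log r={\cal O}(x_{21})$ near $\mathbf{x}_1$, and $\log r={\cal O}(1/x_{02})$ at infinity. Hence $\int_2\K_{012}(x_{02}/x_{01})^{2(\g-\om)}|\log r|$ is bounded for $\delta\le\g-\om\le1$, with any fixed $\delta>0$. The other daughter is treated in the same way. Therefore
\begin{equation}
\cK N=\big[\chi_0(\g-\om)+{\cal O}(\om)\big]\,N,
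\end{equation}
uniformly in $z$ and in $\delta\le\g-\om<1$.

\section{Matching to the NLL evolution and to NLO observables\label{sec:NLL}}

\subsection{Change of factorization scheme}

Let $Y_i=\log(k_i^+/k^+_{\min})$. For a gluon at $\mathbf{x}_l$, let $Y_l^{ij}$ be the value given by the rule \eqref{k2} when the parent is $(p_i,p_j)$, and write $Y_l=Y_l^{01}$. Moving the cut-off at each point $\mathbf{x}_2$ from $Y$ to $Y_2$ defines the composite dipole
\begin{equation}
\cS_{01}=S_{01}(Y)+\abar\int_2\K_{012}\,(Y_2-Y)\,B_{021}(Y),\qquad Y=\frac{Y_0+Y_1}{2}.
\label{composite}
\end{equation}
By the LL equation, a change of $Y$ modifies this expression only at order $\abar^2$. The daughters can thus be expanded around the $Y$ of their parent.

Since $\cD Y=1$ and $\cD(Y_2-Y)=0$, one has, up to ${\cal O}(\abar^3)$,
\begin{eqnarray}
\cD\cS_{01}&=&\partial_YS_{01}+\abar^2\int_2\int_3\K_{012}\,(Y_2-Y)\Big[\K_{023}B_{032}S_{21}+\K_{213}S_{02}B_{231}-\K_{013}B_{031}\Big],\\
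\abar\int_2\K_{012}\cB_{021}&=&\abar\int_2\K_{012}B_{021}+\abar^2\int_2\int_3\K_{012}\Big[(Y_3^{02}-Y)\,\K_{023}B_{032}S_{21}\nonumber\\
&&\qquad+\,(Y_3^{21}-Y)\,\K_{213}S_{02}B_{231}-(Y_3-Y)\,\K_{013}B_{031}\Big].
\end{eqnarray}
Define $\ell_{02}=Y_3-Y_3^{02}$ and $\ell_{21}=Y_3-Y_3^{21}$. The first double integral minus the second is
\begin{equation}
\int_2\int_3\K_{012}\Big[\ell_{02}\,\K_{023}B_{032}S_{21}+\ell_{21}\,\K_{213}S_{02}B_{231}\Big]+E,
\end{equation}
where
\begin{equation}
E=\int_2\int_3\K_{012}\,(Y_2-Y_3)\Big[\K_{023}B_{032}S_{21}+\K_{213}S_{02}B_{231}-\K_{013}B_{031}\Big].
\end{equation}

In order to simplify $E$, impose a minimal distance $\rho$ between all points, and use the relabelling $2\leftrightarrow3$, under which $Y_2-Y_3$ is odd. That relabelling exchanges $\K_{012}\K_{023}S_{03}S_{32}S_{21}$ and $\K_{012}\K_{213}S_{02}S_{23}S_{31}$, so that the cubic terms cancel. It turns $S_{03}S_{31}$ into $S_{02}S_{21}$. Finally, $\K_{012}\K_{013}$ and $\K_{012}(\K_{023}+\K_{213})$ are even, so that their products with $(Y_2-Y_3)S_{01}$ integrate to zero. One is left with
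\begin{equation}
E=\int_2\K_{012}\,W\,B_{021},\qquad W=\int_3\big(\K_{023}+\K_{213}-\K_{013}\big)\,(Y_3-Y_2).
\label{defW}
\end{equation}
For $\rho\to0$, the calculation in the appendix gives
\begin{equation}
W=\tfrac12\,L_0L_1-\log\xi\,\log\xb.
\label{W}
\end{equation}
The first term cancels the double logarithm of the equation \eqref{NLL} for every $\mathbf{x}_2$. Hence, if $S$ solves the equation \eqref{NLL}, then up to ${\cal O}(\abar^3)$
\begin{eqnarray}
\cD\cS_{01}&=&\abar\int_2\K_{012}\Big[1+\abar\,\big(C_{012}-\log\xi\,\log\xb\big)\Big]\cB_{021}\nonumber\\
&&+\,\abar^2\int_2\int_3\K_{012}\Big[\K_{213}\,\big(\ell_{21}+H+\tilde H\big)\,\cS_{02}\cB_{231}+\K_{023}\,\ell_{02}\,\cB_{032}\cS_{21}\Big].
\label{NLLnew}
\end{eqnarray}
In each term of the second line, $k_3^+$ is fixed by applying the rule \eqref{k2} to the emitting daughter. With that $p_3$, the two new logarithms have the same invariant expression,
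\begin{equation}
\ell=\log\frac{s_{01}}{s_{03}+s_{31}}.
\end{equation}
Every term in the equation \eqref{NLLnew} is thus M\"obius covariant, except for the running coupling logarithms in $C_{012}$. No dipole on the right hand side has a larger $s_{ij}$ than the parent, so that the equation is still causal. The change of scheme involves only the LL kernel, so that quark loop terms would be carried over unchanged.

\subsection{Uniform bounds on the NLL remainder}

For the one-gluon term, $0\le\log\xi\,\log\xb\le\log^22$.

To bound $\ell_{21}$, go to the rest frame of $p_2+p_1$, and call $(\theta,\varphi)$ the angles of $p_3$ in that frame. The linear function $p\mapsto2\,p\cdot(p_0+p_1)/s_{01}$ is equal to $1$ at both $p_2$ and $p_1$. The velocity $v$ of $p_0+p_1$ is therefore orthogonal to the axis of the daughter. Its Lorentz factor is $s_{01}/\sqrt{s_{01}s_{21}}=\xi^{-1/2}$, so that $v^2=\xb$. Since $p_3$ has the same energy as $p_2$ and $p_1$, one finds, with a suitable origin for $\varphi$,
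\begin{equation}
\ell_{21}=-\log\big(1-v\sin\theta\cos\varphi\big).
\end{equation}
Using the measure \eqref{measure}, and combining $\varphi$ with $\varphi+\pi$,
\begin{equation}
\int_3\K_{213}\,|\ell_{21}|=\int\frac{\dd\theta\,\dd\varphi}{2\pi\sin\theta}\;\textrm{artanh}\big(v\sin\theta\,|\cos\varphi|\big)
=2\sum_{j=0}^\infty\frac{v^{2j+1}}{(2j+1)^2}\le\frac{\pi^2}{4}\,\sqrt{1-\xi}.
\label{ellbound}
\end{equation}
The series follows from $\int_0^{\pi/2}\sin^{2j}\theta\,\dd\theta\,\int_0^{\pi/2}\cos^{2j+1}\varphi\,\dd\varphi=\pi/(4j+2)$. The same bound holds for $\ell_{02}$, with $\xi\leftrightarrow\xb$.

For $H$, use the complex cross-ratio $\zeta$ such that $U=|\zeta|^2$ and $V=|1-\zeta|^2$. Then
\begin{equation}
\int_3\K_{213}\,|H|=\int\frac{\dd^2\zeta}{2\pi\,|\zeta|^2\,|1-\zeta|^2}\;\Big||\zeta|^2-\textrm{Re}\,\zeta\Big|\;\frac{\log|\zeta|^2}{|\zeta|^2-1}.
\end{equation}
The factor $|\zeta|^2-\textrm{Re}\,\zeta$ vanishes at $\zeta=0$ and $\zeta=1$, and the integrand decays as $|\zeta|^{-4}\log|\zeta|$. This integral is thus a finite pure number.

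Apart from $C_{012}$ and $\tilde H$, the total absolute weight of the NLL terms is therefore at most a constant times $\abar$, relative to the LL kernel. This holds for all positions and all cut-offs, and it relies neither on linearization nor on cancellations between operators. In planar ${\cal N}=4$ theory, it applies to the entire NLL correction.

The earlier schemes do not share that property. With the counter-term of ref.~\cite{Beuf14}, the term $L_0L_1$ survives and $\ell$ is replaced by the unbounded shift $\Delta_{012}$. For the conformal dipole \cite{BC09}, the analog of $\ell_{21}$ is $\frac12\log V$. In the target rapidity scheme of refs.~\cite{BCM,BCKM}, it is $\frac12\log(x_{23}^2/x_{03}^2)$. In those last two cases, the integral \eqref{ellbound} diverges as a double logarithm at $\mathbf{x}_3\to\mathbf{x}_2$.

\subsection{Subtraction for NLO observables}

An NLO impact factor known with a cut-off in $k^+$ is converted by inserting the relation \eqref{composite} into the LO term. For deep inelastic scattering, it is natural to take for $k_0^+$ and $k_1^+$ the momenta of the quark and antiquark. The subtracted region is then the one given by the inequality \eqref{constraint}.

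For example, for a longitudinal photon and a soft gluon, the real NLO impact factor is the LO one multiplied by $\K_{012}\,\textrm{K}_0^2(QX_3)/\textrm{K}_0^2(QX_2)$ \cite{Beuf14}. For the gluon $e^{-t}p_2$, the equation \eqref{X} gives $X_3^2=X_2^2(1+e^{-t})$. In that approximation, which covers the distant gluons, the coefficient of $\K_{012}$ left after subtraction is
\begin{equation}
\int_{-\infty}^{+\infty}\dd t\left[\frac{\textrm{K}_0^2\big(QX_2\sqrt{1+e^{-t}}\big)}{\textrm{K}_0^2(QX_2)}-\Theta(t)\right],
\end{equation}
where $\Theta$ is the step function. It is finite and independent of $\mathbf{x}_2$, so that no logarithm of $x_{02}/x_{01}$ remains.

\section{Conclusion and Discussion\label{sec:concl}}

The kinematical constraint is compatible with the M\"obius symmetry, because the condition \eqref{constraint} on the formation time is itself invariant. The symmetry is lost when that condition is expressed with a single rapidity per dipole. Keeping one cut-off per leg leads to the equation \eqref{main}, which is covariant, UV finite and probability conserving, and which has both double logarithmic limits. Its NLL extension \eqref{NLLnew} contains no large kinematical logarithm in any of its kernels. The price is one more variable, $z$, on which the boundary condition also depends. To reproduce a given solution of the standard NLL equation, that dependence should be taken from the relation \eqref{composite}.

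Several questions are not settled here. The running coupling and DGLAP logarithms are kept at fixed order, and require separate resummations, such as the one studied in ref.~\cite{KLNS}. Corrections at finite $N_c$ have not been considered. Existence and uniqueness of the nonlinear solution have been shown for the equation \eqref{integral} at each $\epsilon>0$. The limit $\epsilon\to0$ has been taken in the equation, without a proof that the solutions converge. Finally, no numerical solution is presented, and the bounds on the NLL kernel do not by themselves establish the stability of the equation \eqref{NLLnew} at realistic values of the coupling.

\appendix

\section{Calculation of the integral $W$}

Let $g(\mathbf{x}_3)=Y_3-Y_2$ and $g_i=g(\mathbf{x}_i)$. Let $I_{ij}=\int_3\K_{ij3}\,g$, with discs of radius $\rho$ removed around $\mathbf{x}_i$ and $\mathbf{x}_j$. Then $W=I_{02}+I_{21}-I_{01}$ for $\rho\to0$.

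The function $\Phi=\log(x_{i3}^2/x_{j3}^2)$ is harmonic outside of the discs, and $|\nabla\Phi|^2=4\K_{ij3}$. Hence $\nabla^2\Phi^2=8\K_{ij3}$. In Green's identity, the circle around $\mathbf{x}_i$ contributes $8\pi g_i\log(x_{ij}^2/\rho^2)$, and there is no contribution from infinity. Up to terms vanishing with $\rho$,
\begin{equation}
I_{ij}=\frac{1}{16\pi}\int\dd^2\mathbf{x}_3\;\Phi^2\,\nabla^2g+\frac{g_i+g_j}{2}\,\log\frac{x_{ij}^2}{\rho^2}.
\label{Green}
\end{equation}

According to the equation \eqref{k2}, $k_3^+=k_f^+x_{01}^2/[(\mathbf{x}_3-\mathbf{b})^2+z(1-z)x_{01}^2]$, with $\mathbf{b}=z\,\mathbf{x}_0+(1-z)\,\mathbf{x}_1$. Therefore $\nabla^2g=-4(k_3^+)^2/s_{01}$. In the rest frame of $p_0+p_1$, the four vectors $p_0,\dots,p_3$ have the same energy, so that $a_{ij}\equiv s_{ij}/s_{01}=\sin^2(\theta_{ij}/2)$. Applied to neighbouring points, this shows that $4(k_3^+)^2\,\dd^2\mathbf{x}_3/s_{01}$ is the element of solid angle. The first term in the equation \eqref{Green} is thus $-\langle\Phi^2\rangle/4$, where the brackets denote the average over the direction of $p_3$.

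One has $\Phi=\log(a_{i3}/a_{j3})-(g_i-g_j)$, and $\langle\log a_{i3}\rangle=-1$ for any $i$. Hence
\begin{equation}
\langle\Phi^2\rangle=2P(0)-2P(a_{ij})+(g_i-g_j)^2,\qquad P(a_{ij})\equiv\langle\log a_{i3}\,\log a_{j3}\rangle.
\end{equation}
On functions of $a$, the Laplacian of the sphere is $\partial_a\,a(1-a)\,\partial_a$, and it maps $\log a$ to $4\pi\delta^{(2)}-1$. It therefore maps $P(a)$ to $\log a+1$. The regular solution has $P'(a)=\log a/(1-a)$, so that $P(0)-P(a)=\pi^2/6-\textrm{Li}_2(1-a)$. This gives
\begin{equation}
I_{ij}=-\frac12\left[\frac{\pi^2}{6}-\textrm{Li}_2(1-a_{ij})\right]-\frac{(g_i-g_j)^2}{4}+\frac{g_i+g_j}{2}\,\log\frac{x_{ij}^2}{\rho^2}.
\end{equation}
With $a_{01}=1$, $a_{02}=\xb$, $a_{21}=\xi$ and $g_2=0$, the dependence on $\rho$ cancels, and
\begin{equation}
W=-\frac12\left[\frac{\pi^2}{6}-\textrm{Li}_2(\xi)-\textrm{Li}_2(\xb)\right]+\frac12\Big[L_0L_1-(g_0-L_1)(g_1-L_0)\Big].
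\end{equation}
By Euler's reflection formula, the first bracket is $\log\xi\,\log\xb$. The definitions of $\xi$ and $\xb$ give $g_0=L_1-\log\xi$ and $g_1=L_0-\log\xb$. The result \eqref{W} follows.

As a check, take $k_0^+=k_1^+$ and $\mathbf{x}_2$ at the midpoint of the dipole, and let $y=4x_{23}^2/x_{01}^2$. Performing the angular integration directly in the definition \eqref{defW} gives
\begin{equation}
W=\int_0^\infty\dd y\;\textrm{sgn}(y-1)\,\frac{\log(1+y)}{y\,(1+y)}=\log^22.
\end{equation}
This agrees with the equation \eqref{W} for $L_0=L_1=-\log4$ and $\xi=1/2$.

\end{document}
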